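\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{comp}[lem]{Computation}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\allone}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{A shorter proof of the classification of\\
self-orthogonal codes supporting $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harada classified the binary self-orthogonal codes of minimum weight $k$
whose codewords of weight $k$ support a $t$-design, where
$t\ge\lfloor k/4\rfloor+1$ and $2\le t\le 11$.
We give a shorter proof, which identifies the codes from the integer
zeros of one polynomial.
For $t\le5$ the proof is complete and needs no computer.
For $6\le t\le 11$ it still depends on one finite arithmetic search,
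whose outcome we take from Harada's paper.
\end{abstract}

\section{Introduction}

In a $t$-$(v,k,\lambda)$ design, the blocks are distinct $k$-subsets of a
$v$-set, and each $t$-subset lies in exactly $\lambda>0$ of them.
We assume that $t<k<v$.
All codes are binary and linear, and we identify a vector with its support.
Table~\ref{Tab:code} names the codes that occur.

\begin{table}[htb]
\caption{Names of codes}\label{Tab:code}
\centering\small
\begin{tabular}{c|l}
\hline
$e_7$, $e_8$ & the Hamming code of length $7$ and its extension\\
$C_{16}$ & the self-orthogonal $[16,6,6]$ code\\
$R(1,4)$ & the Reed--Muller $[16,5,8]$ code\\
$C_{22}$, $C_{46}$ & the self-dual $[22,11,6]$ and $[46,23,10]$ codes\\
$C_{21}$, $(C_{22})_0$ & the shortened code and the doubly even subcode of $C_{22}$\\
$G_{23}$, $G_{24}$ & the Golay code and its extension\\
$C_{32,i}$ $(1\le i\le5)$ & the doubly even self-dual $[32,16,8]$ codes\\
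$QR_{47}$, $QR_{48}$ & the quadratic residue code of length $47$ and its extension\\
$C_{72}$ & any doubly even self-dual $[72,36,16]$ code, if one exists\\
\hline
\end{tabular}
\end{table}

Lalaude-Labayle~\cite{LL} determined the self-orthogonal codes of minimum
weight $k$ whose codewords of weight $k$ support a $3$-design with $k\le10$,
or a $5$-design with $k\le18$.
Munemasa~\cite{Mun} studied self-orthogonal designs with
$t\ge\lfloor k/4\rfloor+1$.
Harada then proved the following.

\begin{main}[{\cite[Theorem~2]{H}}]\label{thm:main}
Let $C$ be a self-orthogonal code of minimum weight $k$.
Suppose that its codewords of weight $k$ support a $t$-design with
$t\ge\lfloor k/4\rfloor+1$.
Then, up to equivalence, the possibilities for $C$ are as follows.
\begin{enumerate}
\item For $t=2$: $e_7^\perp$, $e_8$, $C_{16}$, $C_{21}$, $C_{22}$.
\item For $t=3$: $e_8$, $R(1,4)$, $(C_{22})_0$, $C_{22}$, $G_{23}^\perp$,
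$G_{24}$, $C_{32,1},\ldots,C_{32,5}$, $C_{46}$.
\item For $t=4$: $G_{23}^\perp$, $G_{24}$, $QR_{47}^\perp$, $QR_{48}$.
\item For $t=5$: $G_{24}$, $QR_{48}$, $C_{72}$.
\item For $6\le t\le11$: none.
\end{enumerate}
\end{main}

The proof in~\cite{H} lists the feasible parameters by computer.
To treat them, it uses Lalaude-Labayle's theorem, a computer search for zeros
of a polynomial with $v\le10000$, a computation with the three symmetric
$2$-$(16,6,2)$ designs, uniqueness theorems for several designs,
weight distributions from the classification of self-dual codes of lengths
up to $36$, and a theorem of~\cite{BKST}.
We need none of these.
Instead, we read off the structure of $C^\perp/C$ from the integer zeros of a
polynomial, and we remove the remaining singly even cases by a vector of the
shadow.
Parts (i)--(iv), and with them Lalaude-Labayle's theorem, are proved by hand.

One step has not been simplified.
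For $20\le k\le42$, a range that occurs only in (v), we still need a finite
search for integral parameters (Computation~\ref{comp}).
We bound the search and specify it completely, but we have not rerun it.
Its outcome is quoted from~\cite{H}, so our proof of (v) is not independent
of that paper.

The polynomial $g$ below and Lemma~\ref{lem:key} (i), (ii) are those
of~\cite[Lemma~2.1, Propositions~4.2 and 5.1]{H}.
The method goes back to~\cite{HKM} and~\cite{Mun}, and we reprove what we use.
Shadows are due to Conway and Sloane~\cite{CS}.
The use of a codeword of weight $28$ in Proposition~\ref{prop:120} is taken
from~\cite[Theorem~4.1]{HMN}, which develops a method of~\cite{BKST}.

Section~\ref{sec:pre} sets up the polynomial.
Sections~\ref{sec:small} and~\ref{sec:large} treat $k\le18$ and
$20\le k\le42$, respectively, and Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

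Write $(a)_j=a(a-1)\cdots(a-j+1)$, and let $\allone$ be the all-one vector.

\subsection{Self-dual codes}

A doubly even self-dual code of length $v$ and minimum weight $k$ satisfies
\begin{equation}\label{eq:MS}
8\mid v\quad\text{and}\quad v\ge 6k-24
\end{equation}
(see~\cite{MS73}).
The following facts serve only to give names to the codes that we find.
Up to equivalence, there is exactly one code of each of these kinds:
a $[16,5,8]$ code~\cite{MWS}; a self-orthogonal $[16,6,6]$ code~\cite{BBGO};
a self-dual $[8,4,4]$, $[22,11,6]$ or $[24,12,8]$ code~\cite{PS};
a self-dual $[46,23,10]$ code~\cite{HMT};
a doubly even self-dual $[48,24,12]$ code~\cite{HLTP}.
There are exactly five doubly even self-dual $[32,16,8]$ codes~\cite{CPS}.
The automorphism groups of $e_8$, $C_{22}$, $G_{24}$ and $QR_{48}$ are
transitive, so shortening these codes at any coordinate gives
$e_7^\perp$, $C_{21}$, $G_{23}^\perp$ and $QR_{47}^\perp$, respectively.

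\subsection{A binomial identity}

\begin{lem}\label{lem:bin}
For every integer $n\ge0$,
\[
\binom{x/2}{n+1}=\frac{(-1)^n}{2^{2n+1}(n+1)}
\sum_{j=0}^n(-2)^j(j+1)\binom{2n-j}{n}\binom{x}{j+1}.
\]
\end{lem}
\begin{proof}
Put $z=w(2+w)$, so that $(1+z)^{x/2}=\sum_i\binom xi w^i$.
By Lagrange inversion, the coefficient of $z^{n+1}$ in $w^{j+1}$ is
$\frac{j+1}{n+1}$ times the coefficient of $w^{n-j}$ in $(2+w)^{-n-1}$.
The latter is $(-1)^{n-j}2^{j-2n-1}\binom{2n-j}{n}$.
\end{proof}

\subsection{Mendelsohn equations}

From now on, $C$ is as in Theorem~\ref{thm:main}, with length $v$ and $t\ge2$.
Then $k$ is even and $k\ge4$.
Put $s=\lfloor k/4\rfloor$.
The codewords of weight $k$ are the blocks of an $(s+1)$-$(v,k,\lambda)$
design, in which each $i$-subset lies in
\begin{equation}\label{eq:li}
\lambda_i=\lambda\frac{(v-i)_{s+1-i}}{(k-i)_{s+1-i}}\qquad(0\le i\le s+1)
\end{equation}
blocks.
Let $E$ be the code generated by the blocks, so that
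$E\subseteq C\subseteq E^\perp$.

Let $u$ be any vector of weight $m$, and put $x_B=|B\cap u|$ for each block $B$.
Double counting gives the Mendelsohn equations
\begin{equation}\label{eq:M}
\sum_B\binom{x_B}{i}=\lambda_i\binom mi\qquad(0\le i\le s+1).
\end{equation}
Hence, for $0\le n\le s$, Lemma~\ref{lem:bin} shows that
$\sum_B\binom{x_B/2}{n+1}$ equals
\begin{equation}\label{eq:S}
S_{n+1}(m)=\frac{(-1)^n m}{2^{2n+1}(n+1)}
\sum_{j=0}^n(-2)^j\binom{2n-j}{n}\binom{m-1}{j}\lambda_{j+1}.
\end{equation}
Define
\[
g(v,m)=\sum_{j=0}^s(-2)^j\binom sj
\frac{(k-1)_j(m-1)_j}{(2s)_j}\,(v-1-j)_{s-j}.
\]
Substituting~\eqref{eq:li} into~\eqref{eq:S} gives
\begin{equation}\label{eq:Sg}
S_{s+1}(m)=\frac{(-1)^s\binom{2s}{s}}{2^{2s+1}(s+1)(k-1)_s}\,
\lambda\, m\,g(v,m).
\end{equation}
By a \emph{root} we mean a positive integer $m$ with $g(v,m)=0$.

\begin{lem}\label{lem:key}
\begin{enumerate}
\item We have $\lambda\,g(v,k)=N$, where $N=(-4)^s(k-1)_s/2$ if $k=4s$,
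and $N=(-4)^s(k-1)_s$ if $k=4s+2$.
\item The minimum weight of every nontrivial coset of $E$ in $E^\perp$ is a root.
\item If $k=6$ or $10$, then some integer $m$ satisfies, respectively,
\begin{align*}
10(m)_2-6(v-1)m+(v)_2&=0,\\
48(m)_3-36(v-2)(m)_2+10(v-1)_2\,m-(v)_3&=0.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
The inequality $\wt(u+B)\ge\wt(u)$ is equivalent to $x_B\le k/2$.
If it holds and $x_B$ is even, then $\binom{x_B/2}{s+1}=0$.

Let $u$ be a block. This applies to every $B\ne u$, so
$S_{s+1}(k)=\binom{k/2}{s+1}$, and~\eqref{eq:Sg} gives (i).
Let $u$ have least weight in a nontrivial coset. It then applies to every $B$,
which gives (ii).

For (iii), the map $c\mapsto\wt(c)/2 \bmod 2$ is linear on $E$.
Thus some vector $u$ meets every block in an odd number of points.
Choose such a $u$ of least weight $m$.
Each $u+B$ has the same property, so $x_B\in\{1,3,\ldots,k/2\}$.
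Now sum the appropriate one of
\begin{align*}
(x-1)(x-3)&=(x)_2-3x+3,\\
(x-1)(x-3)(x-5)&=(x)_3-6(x)_2+15x-15
\end{align*}
over $x=x_B$, and use~\eqref{eq:li} and~\eqref{eq:M}.
\end{proof}

\subsection{Roots and cosets}

\begin{lem}\label{lem:root}
\begin{enumerate}
\item If there is no root, then $C$ is self-dual.
\item If $k$ and all roots are divisible by $4$, then $C$ is doubly even and
self-dual, so that~\eqref{eq:MS} holds.
\item If all roots are less than $k$, then $C=E$.
\item If $v$ is odd and $k-1$ is the only root, then $C$ is a shortened code of
a self-dual code of length $v+1$ and minimum weight $k$.
That code is doubly even if $4$ divides $k$ and $v+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (iii) follow from Lemma~\ref{lem:key} (ii) and
$E\subseteq C\subseteq E^\perp$.
If $4\mid k$, then $E$ is doubly even, and the weight modulo $4$ is constant on
each coset in $E^\perp$.
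In (ii), therefore, $E^\perp$ is doubly even, hence self-orthogonal,
hence equal to $E$.
In (iv), $C=E$ and every nontrivial coset has odd weights.
Thus $C^\perp=C\cup(\allone+C)$, and adding a parity coordinate to $C^\perp$
gives the required code.
\end{proof}

\section{Codes with $k\le18$}\label{sec:small}

\begin{prop}\label{prop:small}
If $k\le18$, then $C$ is equivalent to a code in Table~\ref{Tab:list},
and $(v,k,\lambda)$ is as listed there.
\end{prop}

\begin{table}[htb]
\caption{The codes with $k\le18$ (see Section~\ref{sec:proof} for $T$)}
\label{Tab:list}
\centering\small
\begin{tabular}{c|c|c|c||c|c|c|c}
\hline
$C$&$(v,k,\lambda)$&$T$&$\lambda_{T+1}$&$C$&$(v,k,\lambda)$&$T$&$\lambda_{T+1}$\\
\hline
$e_7^\perp$&$(7,4,2)$&2&$4/5$&$G_{23}^\perp$&$(23,8,16)$&4&$16/19$\\
$e_8$&$(8,4,3)$&3&--&$G_{24}$&$(24,8,21)$&5&$3/19$\\
$C_{16}$&$(16,6,2)$&2&$4/7$&$C_{32,i}$&$(32,8,7)$&3&$35/29$\\
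$C_{21}$&$(21,6,4)$&2&$16/19$&$C_{46}$&$(46,10,8)$&3&$56/43$\\
$C_{22}$&$(22,6,5)$&3&$3/19$&$QR_{47}^\perp$&$(47,12,36)$&4&$288/43$\\
$R(1,4)$&$(16,8,3)$&3&$15/13$&$QR_{48}$&$(48,12,44)$&5&$56/43$\\
$(C_{22})_0$&$(22,8,12)$&3&$60/19$&$C_{72}$&$(72,16,78)$&5&$858/67$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
For each $k$ we solve $\lambda g(v,k)=N$ and apply Lemma~\ref{lem:root}.
Put $\mu=m-1$.

\medskip\noindent$\bullet$ $k=4$.
Here $g=v+2-3m$ and $\lambda(10-v)=6$, so $v=7,8$ or $9$.
For $v=7$ the only root is $3$, which gives $e_7^\perp$.
Otherwise there is no root, so $v=8$ and $C=e_8$.

\medskip\noindent$\bullet$ $k=6$.
Here $g=v+4-5m$ and $\lambda(26-v)=20$.
The quadratic in Lemma~\ref{lem:key} (iii) has discriminant $4(4+22v-v^2)$,
so $v\le22$. Hence $v=16,21$ or $22$.
For $v=22$ there is no root, and for $v=21$ the only root is $5$.
These give $C_{22}$ and $C_{21}$.

For $v=16$ the only root is $4$.
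Then $C=E$ and $C^\perp$ is even, so $\allone\in C$.
The doubly even subcode of $C$ therefore has weights $0,8,16$ only.
It has at most $32$ words, since their $\pm1$ images in $\mathbb R^{16}$ are
pairwise orthogonal or opposite.
Its other coset in $C$ contains the $16$ blocks and their complements.
Thus $|C|=64$ and $C=C_{16}$.

\medskip\noindent$\bullet$ $k=8$.
Here $g=14\mu^2-7v\mu+(v-1)(v-2)$ and $\lambda((v-26)^2+12)=336$, so
\[
v\in\{16,20,22,23,24,26,28,29,30,32,36,44\}.
\]
If there is no root, then~\eqref{eq:MS} gives $v=24$ or $32$, and $C$ is
$G_{24}$ or some $C_{32,i}$.
If there is a root, then $7\mid(v-1)(v-2)$, and the discriminant
$7(24v-v^2-16)$ is nonnegative. Hence $v=16,22$ or $23$.

For $v=23$ the only root is $7$, which gives $G_{23}^\perp$.
For $v=16$ the roots are $4$ and $6$.
As above, $C=E$ contains $\allone$, so it consists of $0$, $\allone$ and the
$30$ blocks. Thus $C=R(1,4)$.
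For $v=22$ the roots are $6$ and $7$, so $C=E$.
Take a self-dual code $C'\supseteq C$.
Every nontrivial coset of $C$ in $C'$ has minimum weight $6$, and $C'\ne C$
by~\eqref{eq:MS}.
Thus $C'=C_{22}$, and $C$ is its doubly even subcode.

\medskip\noindent$\bullet$ $k=10$.
Here $\lambda((v-42)^2+128)=1152$, so $v\in\{26,34,38,42,46,50,58,74\}$.
Since $5\nmid\lambda$ and $\lambda_0=\lambda(v)_3/720$, only $26,42,46,50$ remain.
For $v=46$, the polynomial $g=24\mu^2-420\mu+1980$ has no real zero, so $C=C_{46}$.

For $v=42$ and $50$, the cubic in Lemma~\ref{lem:key} (iii) is a positive
multiple of
\[
3m^3-99m^2+1121m-4305\quad\text{and}\quad m^3-39m^2+528m-2450,
\]
respectively. Both are increasing.
The first changes sign between $9$ and $10$, and the second between $12$ and
$13$, so neither has an integer zero.

For $v=26$ we have $(\lambda_0,\lambda_1,\lambda_3)=(65,25,3)$.
Let $n_i$ blocks meet a fixed block in $i$ points.
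By~\eqref{eq:M}, $4n_4=240$ and $2n_2+4n_4=240$, so $n_0=4$.
But three blocks cover at least $30-3\cdot4=18$ points, whereas only $16$ points
lie outside the fixed block.

\medskip\noindent$\bullet$ $k=12$.
Here $g=(v-1)_3-11\mu(v-2)_2+44(\mu)_2(v-3)-66(\mu)_3$.
With $y=v-42$,
\[
\lambda(y^3-y^2+80y-1380)=-11\cdot2880,
\]
so $v\le51$.
If there is no root, then~\eqref{eq:MS} gives $v=48$ and $C=QR_{48}$.
Otherwise $11\mid(v-1)_3$, and the values of $-g(v,12)/11$ are as follows.
\[
\begin{array}{c|ccccccccccc}
v&13&14&23&24&25&34&35&36&45&46&47\\\hline
&2630&2396&920&816&722&236&212&192&102&92&80
\end{array}
\]
Only those for $v=36$ and $47$ divide $2880$. We have
\begin{align*}
g(36,m)&=-66(m-8)((m-10)^2+4),\\
g(47,m)&=-22(m-11)(3m^2-73m+484).
\end{align*}
For $v=36$ the only root is $8$, contrary to Lemma~\ref{lem:root} (ii).
For $v=47$ the only root is $11$, which gives $QR_{47}^\perp$.

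\medskip\noindent$\bullet$ $k=14$.
With $y=v-58$, we have $\lambda f=-2^8\cdot3\cdot5\cdot11\cdot13$, where
\[
f=5g(v,14)=5y^3-5y^2+1912y-29392.
\]
This cubic is increasing, and $f<0$ gives $v\le69$.
By~\eqref{eq:li}, $11\mid\lambda$ unless $v\equiv3\pmod{11}$, and
$13\mid\lambda$ unless $v\equiv1,2,3\pmod{13}$.
No $v$ in the range satisfies both congruence conditions.
Hence $\lambda\ge11$ and $v\ge50$.
Moreover, $\lambda\ge143$ forces $v=69$.
This leaves the following values, none of which gives an integer $\lambda$.
\[
\begin{array}{c|cccccccc}
v&53&54&55&58&66&67&68&69\\\hline
-f&39702&37440&35308&29392&11856&8944&5772&2310
\end{array}
\]

\medskip\noindent$\bullet$ $k=16$.
With $y=v-64$, we have $\lambda f=2^{10}\cdot4095$, where
\[
f=g(v,16)=y^4+21y^3+416y^2-4224y+46080.
\]
Then $y<40$. Also $f>35000$ for all $y$, so $\lambda<120$.
Note that $f\equiv y^2(y+32)(y-11)\pmod{128}$.
If $13\mid\lambda$, then $\lambda/13\le9$ and $128\mid f$, so $8\mid v$ or $v=75$.
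If $13\nmid\lambda$, then $\lambda_3=\lambda(v-3)(v-4)/156$ gives
$v\equiv3,4\pmod{13}$, and $16\mid f$ leaves $v=43,56,68$.
The values of $f/32$ are as follows.
\[
\begin{array}{c|ccccccc}
v&24&32&40&43&48&56&64\\\hline
f/32&65520&30240&13392&9945&6240&3120&1440\\[6pt]
v&68&72&75&80&88&96\\\hline
f/32&1170&1680&2892&7392&25200&64800
\end{array}
\]
Both $\lambda$ and $\lambda_3$ are integers only for $v=56,64,72$. We have
\begin{align*}
g(56,12+z)&=104z(3z^3-16z^2+102z-104),\\
g(64,15+z)&=24(13z^4+530z^2+600z+777),\\
g(72,16+z)&=8\bigl(z^2(39z^2-104z+100)+2414z^2-1144z+6720\bigr).
\end{align*}
The cubic factor is increasing and changes sign between $1$ and $2$,
and the last two polynomials are positive.
Thus, in all three cases, every root is divisible by $4$.
By Lemma~\ref{lem:root} (ii), $v=72$ and $C=C_{72}$.

\medskip\noindent$\bullet$ $k=18$.
With $y=v-82$, we have $\lambda f=2^{13}\cdot3\cdot5\cdot7^2\cdot17$, where
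\[
f=7g(v,18)=7y^4+203y^3+7934y^2-59648y+1818624.
\]
Then $|y|<64$. Since $7y^2+203y+1934>0$, we have
\begin{equation}\label{eq:18}
f\ge6000y^2-59648y+1818624>1670000.
\end{equation}
Thus $\lambda\le61$, so $256$ divides $f$ and hence $y^2(7y^2+203y+7934)$.
The last factor is congruent to $7(y+14)(y+15)$ modulo $64$.
It follows that $16\mid y$ or $y\in\{-15,-14,49,50\}$.
For $y=0$ we have $f=2^{14}\cdot111$, which is impossible.
Hence $|y|\ge14$, and~\eqref{eq:18} gives $\lambda<49$.
Therefore $7\mid f$.
As $f\equiv3(y+1)^2\pmod7$, only $y=-15$ and $48$ remain.
They give $f=4167744$ and $76844544$, and in neither case is $\lambda$ an integer.
\end{proof}

\section{Codes with $20\le k\le42$}\label{sec:large}

\begin{lem}\label{lem:bound}
We have $v<2k^2$.
\end{lem}
\begin{proof}
Suppose that $v\ge2k^2$.
The terms of $g(v,k)$ alternate in sign, and the ratio of consecutive terms has
absolute value
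\[
\frac{2(s-j)}{2s-j}\cdot\frac{(k-1-j)^2}{(j+1)(v-1-j)}
\le\frac{(k-1)^2}{v-1}<\frac12.
\]
Hence $g(v,k)>(v-1)_s/2\ge(2k)^s(k-1)_s/2\ge|N|$, contrary to
Lemma~\ref{lem:key} (i).
\end{proof}

The next statement is the finite search mentioned in the introduction.

\begin{comp}[{\cite[Proposition~5.2 and Section~6]{H}}]\label{comp}
Let $k$ be even with $20\le k\le42$, let $k<v<2k^2$, and put $\lambda=N/g(v,k)$.
The numbers~\eqref{eq:li} are all positive integers only for
$(v,k,\lambda)=(120,24,231)$.
\end{comp}

The outcome stated here is the one obtained with \textsc{Magma} in~\cite{H}.
The following Python program, which we have not run, expresses the search in
exact arithmetic.

{\small
\begin{verbatim}
from fractions import Fraction as Q
from math import comb as C, perm as P
for k in range(20, 43, 2):
  s = k//4
  N = Q((-4)**s * P(k-1,s) * C(k//2-1,s), C(2*s,s))
  for v in range(k+1, 2*k*k):
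    g = sum(Q((-2)**j * C(s,j) * P(k-1,j)**2 * P(v-1-j,s-j),
              P(2*s,j)) for j in range(s+1))
    if g*N > 0 and all(N/g*P(v-i,s+1-i) % P(k-i,s+1-i) == 0
                       for i in range(s+2)): print(v, k, N/g)
\end{verbatim}}

\begin{prop}\label{prop:120}
The case $(v,k,\lambda)=(120,24,231)$ does not occur.
\end{prop}
\begin{proof}
Here
$(\lambda_1,\ldots,\lambda_6)=(7940751,1534767,286143,51359,8855,1463)$,
and~\eqref{eq:S} gives
\[
S_5(24)=420312,\qquad S_6(24)=13160,\qquad S_6(28)=384111/4.
\]
Let $n_i$ blocks meet a fixed block in $i$ points. Then
\[
S_6(24)=n_{12}+\binom{12}{6},\qquad
S_5(24)=n_{10}+6n_{12}+\binom{12}{5},
\]
so $n_{10}=346104>0$.
The sum of two blocks meeting in $10$ points is a codeword $u$ of weight $28$.
For this $u$, every $x_B$ is even, so $S_6(28)=\sum_B\binom{x_B/2}{6}$ is an
integer. This is a contradiction.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

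\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $k\le4t-2$.
If $t\le5$, then $k\le18$.
If $6\le t\le11$, then $k\le42$, and Lemma~\ref{lem:bound},
Computation~\ref{comp} and Proposition~\ref{prop:120} again give $k\le18$.
Thus $C$ appears in Table~\ref{Tab:list}, by Proposition~\ref{prop:small}.

In a $t$-design, the numbers determined by
$\lambda_{i+1}=\lambda_i(k-i)/(v-i)$ are integers up to $\lambda_t$.
The table shows that $\lambda_{T+1}$ is not an integer, so $t\le T$.
For $e_8$, the bound $t\le3$ follows from $t<k$.
Selecting the codes with $\lfloor k/4\rfloor+1\le t\le T$ gives (i)--(v).
\end{proof}

\begin{rem}
We also obtain \cite[Theorem~1]{H} without a computer.
Consider an $(\ell+2)$-$(24\ell,4\ell+4,\lambda)$ design with even block
intersections, where $\ell=1,2$ or $3$, and let $E$ be the code generated by its
blocks.
The formulas in Section~\ref{sec:small} show that there is no root
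(for $\ell=2$, because $11\nmid(47)_3$).
The proof of Lemma~\ref{lem:key} (ii) does not use the minimum weight of $E$,
so $E$ is doubly even and self-dual.
Suppose that some nonzero codeword of weight at most $k$ is not a block, and
choose such a codeword $u$ of least weight.
Then $\wt(u+B)\ge\wt(u)$ for every block $B$, so $\wt(u)$ is a root, which is
impossible.
Hence the blocks are exactly the minimum weight codewords of a doubly even
self-dual $[24\ell,12\ell,4\ell+4]$ code.
By~\cite{AM} and~\cite{MS73}, these form a
$5$-$(24\ell,4\ell+4,\binom{5\ell-2}{\ell-1})$ design.
\end{rem}

\end{document}
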